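\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Sa}{\mathrm{Sa}}
\newcommand{\sob}{\mathrm{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dv}{\mathrm{div}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newenvironment{Proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Sharp Convergence of Dirichlet Heat Kernels on Tubular Neighbourhoods and a Critical Time Scale for Conditional Brownian Motion}
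\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nobis and Wittich proved that the renormalized Dirichlet semigroups of the $\eps$-tubes around a closed submanifold $L$ converge strongly, in all Sobolev spaces, at fixed positive times. We estimate the relative error of the heat kernels, with all derivatives, for all pairs of points and all times $\eps^2\le t\le 1$. This gives convergence in operator norm with the optimal rate $\eps^2$. It also gives the exact range of times in which the limit is valid. The quotient of the kernels tends to one uniformly if and only if $t/\eps^{4/3}\to\infty$, unless $L$ is totally geodesic, in which case the condition is $t/\eps^2\to\infty$. For every closed submanifold of Euclidean space, the supremum norm of the logarithm of the quotient has the exact order $\eps^2/t+\min\{\eps^4/t^3,\eps/t\}$.
\end{abstract}

\section{Introduction}

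\noindent A Brownian particle which has to stay within distance $\eps$ of a closed submanifold $L$ of a Riemannian manifold $M$ behaves, for small $\eps$, like a diffusion on $L$. For Euclidean $M$, this was proved in \cite{SSWW}. For general $M$, Nobis and Wittich obtained convergence of the marginals from an analytic result (\cite{NW}, Theorem 1; see also \cite{W08}): the rescaled and renormalized Dirichlet semigroups converge strongly, in every Sobolev norm and locally uniformly in $t\in(0,\infty)$. Their compactness argument gives no rate and does not say how small $t$ may be. We answer both questions for a stronger mode of convergence. We estimate the {\em quotient} of the heat kernels, uniformly up to the boundary of the tube and across the cut locus of $L$.\\

\noindent The closest quantitative results are of two kinds. First, Lampart and Teufel \cite{LT} construct effective operators to all orders in $\eps$ (see \cite{HLT} for tubes, and \cite{KT} for H\"older estimates of eigenfunctions). Their theory is suited to absolute errors in $L^2$, at frequencies $O(\eps^{-1})$ along $L$. Such errors are much larger than the kernel itself, which is of size $e^{-c/t}$ off the diagonal, and the transition found below takes place at the frequency $\eps^{-4/3}$. Second, there are Gaussian bounds which are uniform in the thickness: an upper bound for tubes by Wittich \cite{W19}, and two-sided bounds for annular domains by Chao and Saloff-Coste \cite{CSC}. These leave the constant in the exponent open and do not control the quotient. We obtain a Harnack inequality in the manner of \cite{CSC}. We also combine a corrector with the maximum principle, as Miura \cite{Miu} does for a thin Neumann problem.\\

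\noindent The results are stated in the rest of this section. Section \ref{pert} describes the generator and constructs the corrector. Section \ref{reg} contains local estimates which are uniform in $\eps$. In Section \ref{comp}, we compare the kernels by means of slowly varying majorants and prove Theorem \ref{Main}. In Section \ref{short}, we compute the leading term of the error and deduce optimality.\\

\noindent Throughout, $\eps$ is sufficiently small and Laplacians are non-negative. Unless stated otherwise, constants $c,C>0$ depend only on the geometry, on the potential $V$ below and on the number of derivatives under consideration.

\subsection{The kernels and their convergence}

\noindent a. We use the setting of \cite{NW}. The submanifold $L$ is closed and connected, with distance function $d$, volume $\mu_L$ and dimension $1\le l<m=\dim M$. After scaling the metric $g$, the normal exponential map identifies a neighbourhood of the closed unit disc bundle $\pi:X\to L$ of $NL$ with a neighbourhood of the closed tube $\overline{L(1)}$. Let $\mu_{\Sa}$ be the volume of the Sasaki metric, $\rho$ the density of the volume of $g$ with respect to $\mu_{\Sa}$, and $U=\rho^{1/2}\Delta\rho^{-1/2}$. The unitary map given by
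$$
(\Sigma_\eps f)(\eps W)=(\eps^{m-l}\rho(\eps W))^{-1/2}f(W)
$$
transforms the Dirichlet operator $\Delta-U$ on $L(\eps)$ into the Dirichlet operator
$$
H_\eps f=-\dv(g_\eps^{-1}df)\quad\mbox{on } L^2(X,\mu_{\Sa}).
$$
Here, $g_\eps$ is the pullback of $g$ by $W\mapsto\eps W$, and the divergence refers to $\mu_{\Sa}$. Let $\lambda_0$ and $\phi_0\ge0$ be the lowest eigenvalue and the normalized ground state of the Dirichlet Laplacian $\Delta_B$ on the unit ball $B\subset\R^{m-l}$. Being radial, $\phi_0$ defines a function on $X$. We put $H_\eps^0=H_\eps-\eps^{-2}\lambda_0$.\\

\noindent b. Let $\nu=\phi_0^2\mu_{\Sa}$, and let $E$ be the mean over the fibres with respect to $\phi_0^2\,dw$. Functions on $L$ are regarded as functions on $X$. The limit projection of \cite{NW} is $E_0=\phi_0E\phi_0^{-1}$. We admit a real potential $V\in C^\infty(M)$, write $V_\eps(W)=V(\eps W)$, and set
$$
G_\eps=\phi_0^{-1}(H_\eps^0+V_\eps)\phi_0,\qquad G_0=\Delta_L+V\vert_L .
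$$
The choice $V=0$ gives the operator of \cite{NW}, and $V=U$ gives the Dirichlet Laplacian of the tube. Let $k_t$ be the kernel of $P_t^\eps=e^{-tG_\eps/2}$ with respect to $\nu$, and $p_t$ the kernel of $P_t=e^{-tG_0/2}$ with respect to $\mu_L$. Thus, $\phi_0(W)k_t(W,W')\phi_0(W')$ is the heat kernel of $H_\eps^0+V_\eps$. Since $\phi_0$ vanishes to exactly first order at the boundary, $k_t$ is smooth on $X\times X$.\\

\noindent c. Let $\kappa=0$ if $L$ is totally geodesic, and $\kappa=1$ otherwise. With the constant $c_0>0$ from Lemma \ref{model}, we define
\begin{equation}\label{defE}
\EE=\EE(\eps,t,\xi)=e^{-c_0t/\eps^2}+t\eps^2\xi^2+\kappa\left(\eps^3\xi^2+t\min\{\eps^4\xi^4,\eps\xi^2\}\right).
\end{equation}

\begin{Theorem}\label{Main}
Let $\eps^2\le t\le1$, $W,W'\in X$, $x=\pi W$, $y=\pi W'$ and $\xi^2=t^{-1}+t^{-2}d(x,y)^2$. Then
\begin{equation}\label{main1}
\left\vert\log\frac{k_t(W,W')}{p_t(x,y)}\right\vert\le C\,\EE .
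\end{equation}
Moreover, the derivatives of order $n\ge0$ on $X\times X$, measured in the Sasaki metric, satisfy
\begin{equation}\label{main2}
\left\vert\nabla^n(k_t-p_t)\right\vert(W,W')\le C_n\,\xi^n\,\EE\,e^{C\EE}\,p_t(x,y).
\end{equation}
\end{Theorem}

\noindent The first estimate in the following corollary contains Theorem 1 of \cite{NW}.

\begin{Corollary}\label{norms}
Let $Y_\eps(t)=e^{-\frac t2H_\eps^0}-E_0e^{-\frac t2\Delta_L}E_0$. For $n\ge0$ and $t_0>0$, we have
\begin{align*}
\Vert Y_\eps(t)\Vert_{L^2\to\sob^n}&\le C_{n,t_0}\,\eps^2e^{-ct},&&t\ge t_0,\\
\Vert Y_\eps(t)\Vert_{L^2\to L^2}&\le C\,(e^{-c_0t/\eps^2}+\eps^2+\kappa\,\eps^3/t),&&t>0 .
\end{align*}
\end{Corollary}

\subsection{The critical time scale}

\noindent a. We consider
$$
D(\eps,t)=\sup_{X\times X}\left\vert\log\frac{k_t}{p_t}\right\vert,\qquad
\MM=\MM(\eps,t)=\frac{\eps^2}{t}+\kappa\min\left\{\frac{\eps^4}{t^3},\frac{\eps}{t}\right\}.
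$$
By the semigroup property, $D$ is subadditive in $t$. For $\eps^2\le t\le1$, we have $\xi\le C/t$ and $\kappa\eps^3/t^2\le\MM$, so that (\ref{main1}) gives $D\le C\MM$.\\

\noindent b. Two further objects describe the leading term. Let $\II$ be the second fundamental form, $A$ the Weingarten map, $R$ the curvature tensor of $M$ and $(e_j)$ an orthonormal normal frame. We define a symmetric tensor on $L$ by
$$
\TT(Y,Y)=\Big(\int_Bw_1^2\phi_0^2\,dw\Big)\sum_j\left(3\vert A_{e_j}Y\vert^2+\langle R(Y,e_j)e_j,Y\rangle\right).
$$
The second object is the {\em Stark shift} of the ball,
$$
\Lambda(a)=\lambda_0-\inf\mathrm{spec}\,(\Delta_B-aw_1).
$$
It is even, convex and analytic, with $\vert\Lambda'\vert\le1$. Second order perturbation theory gives $\Lambda''(0)>0$, and test functions supported near $w_1=1$ give $\Lambda(a)/a\to1$ as $a\to\infty$. Hence $\Lambda(a)\asymp\min\{a^2,a\}$ and $\vert\Lambda'(a)\vert\le C\min\{a,1\}$ for $a\ge0$.

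\begin{Theorem}\label{Asy}
Let $x\ne y$ lie outside the cut locus of $y$, and let $\gamma:[0,1]\to L$ be the minimal geodesic from $y$ to $x$. Suppose that $t=t(\eps)\to0$ and $t/\eps^2\to\infty$. The following holds uniformly for $W\in\pi^{-1}(x)$, $W'\in\pi^{-1}(y)$.

\noindent{\rm(i)} If $\kappa=1$ and $t/\eps\to0$, then
$$
\log\frac{k_t(W,W')}{p_t(x,y)}=\frac{t}{2\eps^2}\int_0^1\Lambda\left(\frac{2\eps^3}{t^2}\vert\II(\dot\gamma,\dot\gamma)\vert\right)d\sigma+o(\MM).
$$
{\rm(ii)} If $\kappa=0$ or $t/\eps\to\infty$, then
$$
\log\frac{k_t(W,W')}{p_t(x,y)}=\frac{\eps^2}{2t}\int_0^1\TT(\dot\gamma,\dot\gamma)\,d\sigma+o(\MM).
$$
\end{Theorem}

\begin{Theorem}\label{Sharp}
{\rm(i)} Let $0<t(\eps)\le1$. If $L$ is not totally geodesic, then $D(\eps,t)\to0$ if and only if $t/\eps^{4/3}\to\infty$. If $L$ is totally geodesic, then $D(\eps,t)\to0$ if and only if $t/\eps^2\to\infty$.

\noindent{\rm(ii)} If $\TT$ does not vanish identically, then $c\MM\le D\le C\MM$ for all $\eps^2\le t\le1$. In particular, for every closed connected $L\subset\R^m$ of positive dimension,
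$$
D(\eps,t)\asymp\left\{\begin{array}{ll}\eps/t,&\eps^2\le t\le\eps^{3/2},\\ \eps^4/t^3,&\eps^{3/2}\le t\le\eps,\\ \eps^2/t,&\eps\le t\le1.\end{array}\right.
$$
\end{Theorem}

\noindent{\bf Remark.} (a) At the critical scale $t=\tau\eps^{4/3}$, Theorem \ref{Asy} gives
$$
\lim_{\eps\to0}\frac{k_t(W,W')}{p_t(x,y)}=\exp\left(\frac{\Lambda''(0)}{\tau^3}\int_0^1\vert\II(\dot\gamma,\dot\gamma)\vert^2d\sigma\right).
$$
The integral is the bending energy of $\gamma$ as a curve in $M$. A fast particle gains by keeping to the inner side of each bend, and this acts as a linear potential on the fibres. The same mechanism is known for Brownian motion passing a convex obstacle \cite{Hsu89,FS}. (b) If $\TT\not\equiv0$, the proof of Theorem \ref{Sharp} also shows that the rate $\eps^2$ in Corollary \ref{norms} is optimal at each fixed $t>0$. If $\TT\equiv0$, we do not claim that the term $\eps^2/t$ is sharp.

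\subsection{The marginals of the conditional process}

\noindent Fix $T>0$. We start Brownian motion at a point of $L(\eps)$ over $x\in L$, weight its law by $\exp(\frac12\int_0^T(U-V))$, restrict it to the paths which stay in $L(\eps)$ up to time $T$, and normalize. Call the resulting process $x^\eps$. For $V=0$, this is the process of \cite{NW}, and for $V=U$, it is conditional Brownian motion. Let $x^0$ be Brownian motion on $L$ started at $x$, with its law weighted by $\exp(-\frac12\int_0^TV)$ and normalized.

\begin{Corollary}
For fixed $0=t_0<t_1<\dots<t_n=T$, the law of $(\pi x^\eps_{t_j})_{j\le n}$ has a density $1+O(\eps^2)$ with respect to the law of $(x^0_{t_j})_{j\le n}$. The error is uniform on $L^n$ and in the starting point.
\end{Corollary}

\begin{Proof}
By the Feynman-Kac formula and conjugation with $\Sigma_\eps\phi_0$, the rescaled positions $Z_1,\dots,Z_n$ have a $\nu^{\otimes n}$-density proportional to
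$$
\frac{\sqrt{\rho(\eps Z_n)}}{\phi_0(Z_n)}\prod_{j=1}^nk_{t_j-t_{j-1}}(Z_{j-1},Z_j).
$$
By (\ref{main1}) and subadditivity of $D$, each $k$ equals $(1+O(\eps^2))p$. Since $\rho\vert_L=1$ and $\phi_0$ is even, $\int_B\sqrt{\rho(\eps w)}\,\phi_0\,dw$ is a positive constant up to $O(\eps^2)$. Now integrate over the fibres and normalize.
\end{Proof}

\section{The Tube Geometry and the Perturbation}\label{pert}

\noindent We fix finitely many relatively compact bundle charts $(x,w)$, obtained from coordinates on $L$ and orthonormal frames of $NL$. In these charts, $\mu_{\Sa}=\mu_L\otimes dw$. In this section, $O(\delta)$ denotes a smooth coefficient each of whose derivatives is bounded by a multiple of $\delta$.

\subsection{The generator}

\noindent a. Let $g_{\Sa,\eps}$ be the pullback of the Sasaki metric by $W\mapsto\eps W$, and put $h_\eps=g_\eps^{-1}-g_{\Sa,\eps}^{-1}$. We write tensors in blocks, according to the splitting $T_WX=T_xL\oplus N_xL$ given by the normal connection. Let $R_WY=R(W,Y)W$.

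\begin{Lemma}\label{metric}
The tensor $h_\eps$ is smooth in $\eps$ up to $\eps=0$, it satisfies $h_\eps d\phi_0=0$, and
\begin{align*}
h_\eps^{TT}&=2\eps A_W+\eps^2(3A_W^2-R_W^{TT})+O(\eps^3),\\
h_\eps^{TN}&=-\tfrac23\eps R_W^{TN}+O(\eps^2),\qquad h_\eps^{NN}=O(1).
\end{align*}
\end{Lemma}

\begin{Proof}
We use the Jacobi field expansion (\cite{NW}, Section 3.1). Up to parallel transport and terms of order $\vert W\vert^3$, the differential of the exponential map sends a horizontal vector $Y$ to $Y-A_WY+\frac12R_WY$, and a vertical vector $Y$ to $Y+\frac16R_WY$. To this order, the blocks of $g$ are therefore $(1-A_W)^2+R_W^{TT}$, $\frac23R_W^{TN}$ and $1+\frac13R_W^{NN}$. We invert this matrix, replace $W$ by $\eps W$, and multiply by $\eps^{-1}$ for each normal index. This gives the expansions. By the Gauss lemma, the function $\vert W\vert$ has the same gradient for $g$ as for the Sasaki metric. Hence $h_\eps d\phi_0=0$.
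\end{Proof}

\noindent b. In particular, $H_\eps^0\phi_0=0$ holds exactly. So $G_\eps$ belongs to the form
\begin{equation}\label{form}
\int_X\left(\vert du\vert_{g_\eps}^2+V_\eps u^2\right)d\nu
\end{equation}
with core $C^\infty(X)$. Let $F=\phi_0^{-1}(\Delta_B-\lambda_0)\phi_0$ act on the fibres, and let $\Delta_H$ be the horizontal Laplacian of the Sasaki metric. Both $\Delta_H$ and $\dv(h_\eps d\,\cdot)$ commute with multiplication by $\phi_0$. Thus $G_\eps=G_\eps^{\Sa}+Q_\eps$, where
$$
G_\eps^{\Sa}=\eps^{-2}F+\Delta_H+V_0,\qquad Q_\eps u=-\dv(h_\eps du)+(V_\eps-V_0)u .
$$
With $\varsigma=\eps^2+\kappa\eps$, Lemma \ref{metric} shows that, in a chart,
\begin{equation}\label{Qchart}
Q_\eps=O(\varsigma)\partial_x^2+O(\eps)\partial_x\partial_w+O(1)\partial_w^2+O(\eps)\partial_x+O(1)\partial_w+O(\eps).
\end{equation}
For $v\in C^\infty(L)$, we have $G_\eps^{\Sa}v=G_0v$ and
\begin{equation}\label{Qbasic}
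Q_\eps v=-\eps\langle W,\BB v\rangle+\eps^2Q'_\eps v,\qquad Q'_\eps=Q'_0+O(\eps).
\end{equation}
Indeed, the term of order $\eps$ is linear in $W$, because the quadratic block $R_W^{TN}$ enters only through a vertical divergence. The differential operator $\BB$ takes values in the sections of $NL$, and its second order part is $2\II^{ij}\partial_i\partial_j$. So its order is at most $1+\kappa$. The operators $Q'_\eps$ have order at most two, and the second order part of $EQ'_0$ is $-\TT^{ij}\partial_i\partial_j$.\\

\noindent c. If $u_r$ is a $C^2$ family of functions on $X$, then $\phi_0u_r$ lies in the domain of $H_\eps$. Hence
\begin{equation}\label{duh}
\frac{d}{dr}P^\eps_{s-r}u_r=\tfrac12P^\eps_{s-r}(2\partial_r+G_\eps)u_r .
\end{equation}
Since $P^\eps$ preserves positivity, we obtain a comparison principle:
\begin{equation}\label{cp}
\vert(2\partial_s+G_\eps)u\vert\le2\lambda u\quad\Longrightarrow\quad e^{-\lambda r}u_{s+r}\le P_r^\eps u_s\le e^{\lambda r}u_{s+r}.
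\end{equation}
Both statements also hold for $G_\eps^{\Sa}$ and its semigroup $S_r=e^{-rG_\eps^{\Sa}/2}$.

\begin{Lemma}\label{model}
{\rm(i)} If $u\ge0$ and $r=\eps^2/8$, then $cP_rEu\le S_ru\le CP_rEu$. {\rm(ii)} There is $c_0>0$ such that, if $\vert u\vert\le v$ for a function $v$ on $L$, then $\vert(1-E)S_ru\vert\le Ce^{-4c_0r/\eps^2}P_rv$ for all $r\ge0$.
\end{Lemma}

\begin{Proof}
The operators $F$ and $\Delta_H$ commute (\cite{NW}, Section 2.1). Moreover, $-\Delta_H/2$ generates the parallel transport $\Pi_r$ in $NL$ along a Brownian motion $z_r$ on $L$. Therefore,
$$
S_ru(Z)=\mathbb E^{\pi Z}\left[e^{-\frac12\int_0^rV(z_s)ds}\,\big(e^{-rF/(2\eps^2)}u\big)(\Pi_rZ)\right],
$$
and $ES_r=P_rE$, since $\Pi_r$ is an isometry between fibres. With respect to $\phi_0^2dw$, the Markov operator $e^{-F/16}$ has a kernel which is continuous and, by Hopf's lemma, strictly positive on $\overline B\times\overline B$. This gives (i). By Doeblin's argument, it also gives $\Vert e^{-rF/2}-E\Vert_{L^\infty\to L^\infty}\le Ce^{-4c_0r}$, and hence (ii).
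\end{Proof}

\subsection{The corrector}

\noindent Given a frequency $\xi\ge1$, we put $\eta=1/\xi$ and $\theta=\min\{1,\eta/\eps\}$. For a function $u(s,x,w)$, we use the pointwise quantities
$$
\vert u\vert_n=\sum_{j+\vert\alpha\vert+\vert\alpha'\vert\le n}\eta^{2j+\vert\alpha\vert}\,\theta^{\vert\alpha'\vert}\,\vert\partial_s^j\partial_x^\alpha\partial_w^{\alpha'}u\vert .
$$
Since $\eta\le\theta$, a change of chart affects them only by a bounded factor. We also put
$$
b=\eps^3\xi^{1+\kappa},\qquad q=\eps^2\xi^2+\kappa\min\{\eps^4\xi^4,\eps\xi^2\},\qquad\beta=1+\varsigma\xi^2 .
$$
From (\ref{Qchart}) and $\theta^{-1}=\max\{1,\eps\xi\}$, we obtain
\begin{equation}\label{Qsize}
\vert Q_\eps u\vert\le C\beta\vert u\vert_2 .
\end{equation}

\begin{Definition}
An operator $\DD:C^\infty(L)\to C^\infty(X)$ has {\em size} $\delta$ if, in the charts, $\DD=\sum_{\vert\alpha\vert\le4}O(\delta\xi^{-\vert\alpha\vert})\,\partial_x^\alpha$.
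\end{Definition}
For such an operator and its formal adjoint with respect to $\mu_L$ and $\nu$, we have
\begin{equation}\label{size}
\vert\DD v\vert_n\le C\delta\vert v\vert_{n+4},\qquad\vert\DD^*u\vert(x)\le C\delta\sup_{\pi^{-1}(x)}\vert u\vert_4 .
\end{equation}

\begin{Proposition}\label{corr}
Let $\eps^3\xi\le b_0\le1$. There is $J:C^\infty(L)\to C^\infty(X)$ such that $J-1$ has size $\min\{b,b_0\}$ and $\RR=G_\eps J-JG_0$ has size $q/b_0$. The implied constants do not depend on $b_0$.
\end{Proposition}

\begin{Proof}
a. If $b>b_0$, then $\kappa=1$, and we take $J=1$. By (\ref{Qbasic}), $\RR=Q_\eps$ has size $\eps\xi^2\le q/b_0$.

\noindent b. Let $b\le b_0$. The functions $w_j\phi_0$ are orthogonal to $\phi_0$. So there is a unique smooth $\chi:\overline B\to\R^{m-l}$ with $F\chi=w$ and $E\chi=0$. By uniqueness, $\chi$ commutes with orthogonal maps and defines a map $X\to NL$. We put $\CC v=\langle\chi(W),\BB v\rangle$ and $J=1+\eps^3\CC$. The term of order $\eps$ in (\ref{Qbasic}) cancels, and
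\begin{equation}\label{res}
\RR=\eps^2Q'_\eps+\eps^3\big((\Delta_H+V_0)\CC-\CC G_0\big)+\eps^3Q_\eps\CC .
\end{equation}
The first term has size $\eps^2\xi^2$. In the second one, the derivatives of order $3+\kappa$ cancel, so its size is $b\xi$. By (\ref{Qchart}), the third one has size $b\xi+b\varsigma\xi^2$. Since $b\le1$ and $\eps^3\xi^3\le\eps^2\xi^2+\eps^4\xi^4$, all these sizes are at most $Cq$.
\end{Proof}

\section{Uniform Regularity}\label{reg}

\noindent Let $d_\eps$ be the length metric of $g_\eps$ on $X$, with balls $B_\eps(Z,\eta)$. In the charts, uniformly in $\eps$,
\begin{equation}\label{quasi}
g_\eps\asymp\vert dx\vert^2+\eps^2\vert dw\vert^2,\qquad\nu\asymp(1-\vert w\vert)^2dx\,dw .
\end{equation}
We need the two lemmas below both for $\eta\ge\eps$ and for $\eta\le\eps$. Their analogues for $G_0$ on $L$ are classical, and we use them as well.

\subsection{The Harnack inequality}

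\begin{Lemma}\label{harnack}
If $0<\eta\le1$, $s\ge\eta^2$, $\eta^2\le r\le2\eta^2$ and $d_\eps(Z,Z')\le\eta$, then $k_s(Z,\cdot)\le Ck_{s+r}(Z',\cdot)$.
\end{Lemma}

\begin{Proof}
Let first $V=0$. Then (\ref{form}) is a strongly local regular Dirichlet form on the compact space $X$, with intrinsic metric $d_\eps$. We use Sturm's version \cite{Stu} of the theorem of Grigor'yan and Saloff-Coste. For such a form, suppose that all balls of radius $r\le r_0$ satisfy volume doubling and a Poincar\'e inequality with constant $Cr^2$, where the energy may be taken on a fixed multiple of the ball. Then the parabolic Harnack inequality holds on scales up to $cr_0$, with constants depending only on those in the assumptions.

By (\ref{quasi}), it suffices to check the assumptions on the convex set $\R^l\times\eps\overline B$ with the Euclidean metric and the weight $(\eps-\vert v\vert)^2$, where $v=\eps w$. The ball of radius $r$ around $(x,v)$ has a measure comparable to $r^lr_*^{m-l}(\eps-\vert v\vert+r_*)^2$, where $r_*=\min\{r,\eps\}$. This gives doubling. The balls are convex and the weight is log-concave. So the Poincar\'e inequality holds with the constant $(2r/\pi)^2$, by the weighted Payne-Weinberger inequality \cite{FNT}. A bounded number of iterations covers the scales $cr_0\le\eta\le1$.

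A potential changes $k_s$ by a bounded factor for $s\le3$. This proves the general statement for $s=\eta^2$. For larger $s$, apply $P^\eps_{s-\eta^2}$ in the second variable.
\end{Proof}

\subsection{Local estimates of derivatives}

\begin{Lemma}\label{local}
Let $u$ and $f$ be smooth on $Y=[s-\eta^2,s]\times B_\eps(Z,\eta)$, with $(2\partial_s+G_\eps)u=f$. For every $n$, there is $N=N(n)$ such that
$$
\vert u\vert_n(s,Z)\le C\sup_Y\left(\vert u\vert+\eta^2\vert f\vert_N\right).
$$
\end{Lemma}

\begin{Proof}
We normalize the supremum to one and put $v=\phi_0u$. Then $v$ vanishes on $\partial X$ and solves $(2\partial_s+H_\eps^0+V_\eps)v=\phi_0f$. Choose $C_*\ge1$ such that, for $\eta\ge C_*\eps$, the ball $B_\eps(Z,\eta)$ contains all fibres over the ball of radius $c\eta$ around $\pi Z$.

\noindent a. Let $\eta\le C_*\eps$. We multiply the equation for $v$ by $\eta^2$ and use the variables $(s/\eta^2,x/\eta,w/\theta)$. It becomes uniformly parabolic, with coefficients bounded in $C^\infty$. The fibres become balls of radius $1/\theta\ge1$. On $Y$, the function $\phi_0/(\phi_0(Z)+\theta)$ is bounded in $C^\infty$ and is comparable to the minimum of $1$ and the distance to the boundary. We apply the interior and boundary Schauder estimates to $v/(\phi_0(Z)+\theta)$ and divide by this function. The division costs one derivative.

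\noindent b. Let $\eta\ge C_*\eps$, so that $\theta=1$. We use the variables $(s/\eta^2,x/\eta,w)$ and put $\delta=\eps/\eta\le1$, $\mathsf D=(\partial_x,\delta^{-1}\partial_w)$. The equation reads
$$
2\partial_su-\phi_0^{-2}\,\mathsf D\cdot(\phi_0^2\,\mathsf a\,\mathsf Du)+\mathsf b\cdot\mathsf Du+\mathsf cu=\eta^2f .
$$
The coefficients are independent of $s$ and bounded in $C^\infty$, and $\mathsf a$ is symmetric and uniformly positive. We integrate against $\phi_0^2\,ds\,dx\,dw$, which produces no boundary terms at $\vert w\vert=1$. We use cut-off functions $\zeta(s,x)$ whose supports shrink at each step.

Each $\partial_s^ju$ solves an equation of the same form. Testing it with $\zeta^2\partial_s^ju$ bounds $\mathsf D\partial_s^ju$ in $L^2$, and testing it with $\zeta^2\partial_s^{j+1}u$ then bounds $\partial_s^{j+1}u$. Next, $u'=\partial_x^\alpha\partial_s^ju$ solves the equation with additional terms, some in divergence form. These involve only $u''$ and $\mathsf Du''$ for derivatives $u''$ of lower order in $x$. Testing with $\zeta^2u'$ bounds $\mathsf Du'$, and in particular $\partial_xu'$. By induction, all $u'$ and $\mathsf Du'$ are bounded in the weighted space $L^2$, uniformly in $\delta$.

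We have $\int_B\vert\partial_wv\vert^2=\int_B(\vert\partial_wu\vert^2+\lambda_0u^2)\phi_0^2$, and likewise for $u'$. So the $(s,x)$-derivatives of $v$ are bounded in $L^2(ds\,dx;\sob^i(B))$ for $i=1$. After multiplication by $\delta^2$, the equation for $v$ is a uniformly elliptic Dirichlet problem on each fibre. Its right hand side has coefficients bounded in $C^\infty$ and contains at most one $w$-derivative of $v$. Elliptic regularity on $B$, with an inner induction on the number of $x$-derivatives, therefore leads from $i$ to $i+1$. Sobolev embedding and division by $\phi_0$ finish the proof. For given $n$, only finitely many derivatives of $f$ are used.
\end{Proof}

\section{Comparison of the Kernels}\label{comp}

\noindent Adding a constant to $V$ multiplies $k_t$ and $p_t$ by the same factor. From now on, we assume $V\ge0$, so that both semigroups are sub-Markovian.

\subsection{Slowly varying majorants}

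\noindent For $\xi\ge1$, we define
$$
\om_s=\xi^2\int_0^\infty e^{-\xi^2r}p_{s+r}\,dr,\qquad\Omega_s=\xi^2\int_0^\infty e^{-3\xi^2r}k_{s+r}\,dr .
$$
These kernels are symmetric and solve the respective heat equations in each variable. By construction, they cannot grow quickly in time:
\begin{equation}\label{back}
\om_{s+r}\le e^{\xi^2r}\om_s,\qquad\Omega_{s+r}\le e^{3\xi^2r}\Omega_s .
\end{equation}

\begin{Lemma}\label{slow}
In the range $s\ge\eta^2$, the kernels $\om$ and $\Omega$ change by a bounded factor if the time is moved by $O(\eta^2)$ and the points by $O(\eta)$. For $s\ge2\eta^2$, we have, in either variable,
$$
\vert p_s\vert_n+\vert\om_s\vert_n\le C\om_s,\qquad\vert k_s\vert_n+\vert\Omega_s\vert_n\le C\Omega_s .
$$
\end{Lemma}

\begin{Proof}
By Lemma \ref{harnack}, $k_s\le C\Omega_s$ for $s\ge\eta^2$. Let $s,s'\ge\eta^2$, $\vert s-s'\vert\le\eta^2$ and $d_\eps(Z,Z')\le\eta$. Then Lemma \ref{harnack} and (\ref{back}) give
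$$
\Omega_s(Z,\cdot)\le C\Omega_{s+\eta^2}(Z',\cdot)\le C\Omega_{s'}(Z',\cdot).
$$
Iteration proves the first statement, and Lemma \ref{local} then proves the second. The argument on $L$ is the same.
\end{Proof}

\noindent By (\ref{size}) and Lemma \ref{slow}, we can fix $b_0$ in Proposition \ref{corr} such that $\vert J\om_s-\om_s\vert\le\om_s/2$ for $s\ge2\eta^2$, where $\om_s=\om_s(\cdot,y)$. Then
$$
\vert(2\partial_s+G_\eps)J\om_s\vert=\vert\RR\om_s\vert\le Cq\,J\om_s .
$$
Whenever $\eps^3\xi\le b_0$, the comparison principle (\ref{cp}) therefore gives
\begin{equation}\label{barrier}
c\,e^{-Cqr}\om_{s+r}\le P_r^\eps\om_s\le Ce^{Cqr}\om_{s+r},\qquad s\ge2\eta^2,\ r\ge0 .
\end{equation}

\noindent In the next two propositions, $t\in[\eps^2,1]$ and $\xi$ are arbitrary subject to
\begin{equation}\label{range}
t\xi^2\ge16,\qquad\xi\le\eps^{-5/2},
\end{equation}
and the constants do not depend on them. For $\EE=\EE(\eps,t,\xi)$, the definitions give
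\begin{equation}\label{elem}
tq+b+\eps^2\beta\le C\EE,\qquad q\le2\eps\xi^2,\qquad\EE\le1+3\eps t\xi^2 .
\end{equation}
The letter $\Theta$ stands for a factor $Ce^{C\EE}$, whose constants may change from line to line.

\begin{Proposition}\label{two}
For $t/4\le s\le t$ and all $W,W'\in X$ with base points $x,y$,
$$
\Theta^{-1}p_s(x,y)\le\Omega_s(W,W')\le\Theta\,\om_s(x,y).
$$
\end{Proposition}

\begin{Proof}
a. Fix $W$ and put $u_s=\Omega_s(W,\cdot)$. At all times after $t/8\ge2\eta^2$, (\ref{Qsize}) and Lemma \ref{slow} give $\vert(2\partial_s+G_\eps^{\Sa})u\vert=\vert Q_\eps u\vert\le C\beta u$. Let $r=\eps^2/8$. By (\ref{cp}), $u_s$ and $S_ru_{s-r}$ agree up to a factor $e^{C\eps^2\beta}$. By Lemma \ref{model} (i), the latter function varies by a bounded factor on each fibre. Hence $\Theta^{-1}\bar u\le u_s\le\Theta\bar u$ with $\bar u=Eu_s$, and it remains to estimate $\bar u(y)$.

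\noindent b. By Lemma \ref{slow}, $\vert G_0\bar u\vert\le C_1\xi^2\bar u$ for some $C_1\ge1$. Therefore,
\begin{equation}\label{ubar}
e^{-C_1\xi^2r/2}\,\bar u\le P_r\bar u\le e^{C_1\xi^2r/2}\,\bar u,\qquad r\ge0 .
\end{equation}
Let $\xi'$ be $\xi$ or $\sqrt{C_1}\,\xi$. Let $\om'$ be the majorant at frequency $\xi'$, and put $s'=2/\xi'^2$. For small $\eps$, (\ref{barrier}) applies to $\om'$, with $q$ changed by a bounded factor. We compute $\int u_s\,\om'_{s'}(\cdot,y)\,d\nu$ in two ways and obtain
$$
\xi'^2\int_0^\infty e^{-\xi'^2r}(P_{s'+r}\bar u)(y)\,dr=\xi^2\int_0^\infty e^{-3\xi^2r}\big(P^\eps_{s+r}\om'_{s'}(\cdot,y)\big)(W)\,dr .
$$
Take $\xi'=\xi$. By (\ref{ubar}), the left hand side is at least $c\bar u(y)$. By (\ref{barrier}), (\ref{back}) and $Cq\le\xi^2$, the right hand side is at most $Ce^{Cqs}\om_s(x,y)$. This proves the upper bound.

Take $\xi'=\sqrt{C_1}\,\xi$. By (\ref{ubar}), the left hand side is now at most $C\bar u(y)$. On the right, we keep only $r\le\xi'^{-2}$. For these $r$, Lemmas \ref{harnack} and \ref{slow} give $\om'_{s+r+s'}\ge cp_s$. By (\ref{barrier}), the right hand side is thus at least $ce^{-Cqs}p_s(x,y)$.
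\end{Proof}

\subsection{The difference of the kernels}

\begin{Proposition}\label{add}
For $t/2\le s\le t$, we have $\vert k_s-p_s\vert\le\Theta\,\EE\,\om_s$ on $X\times X$.
\end{Proposition}

\begin{Proof}
By Lemma \ref{slow} and Proposition \ref{two},
\begin{equation}\label{apriori}
\vert k_r\vert_4\le\Theta\,\om_r,\qquad t/4\le r\le t .
\end{equation}
a. Let $0\le v\in C^\infty(L)$, and let $\DD$ have size $\delta$. We claim that
\begin{equation}\label{sandwich}
\vert P^\eps_{s-r}\DD P_rv\vert(W)\le\Theta\,\delta\int_L\om_s(x,y)v(y)\,d\mu_L(y),\qquad0\le r\le s .
\end{equation}
For $r\ge s/2$, (\ref{size}) and Lemma \ref{slow} give $\vert\DD P_rv\vert\le C\delta\int\om_r(\cdot,y)v(y)\,d\mu_L(y)$, and we apply (\ref{barrier}). For $r\le s/2$, we move $\DD$ onto the kernel. By (\ref{size}) and (\ref{apriori}), $\vert\DD^*k_{s-r}(W,\cdot)\vert\le\Theta\delta\,\om_{s-r}(x,\cdot)$. We integrate this against $P_rv$ and use $P_r\om_{s-r}=\om_s$. This proves the claim.

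\noindent b. Formula (\ref{duh}) with $u_r=JP_rv$ gives
\begin{equation}\label{duh2}
P_s^\eps v-P_sv=(J-1)P_sv-P_s^\eps(J-1)v-\frac12\int_0^sP^\eps_{s-r}\RR P_rv\,dr .
\end{equation}
Estimate (\ref{sandwich}) applies to all three terms. Let $\bar k_s(W,\cdot)=Ek_s(W,\cdot)$. Since $v\ge0$ is arbitrary, we obtain $\vert\bar k_s-p_s\vert\le\Theta(b+tq)\om_s$.

\noindent c. Let now $u_r=k_r(W,\cdot)$. Formula (\ref{duh}) for $G_\eps^{\Sa}$ gives
$$
u_s=S_{s/2}u_{s/2}-\frac12\int_{s/2}^sS_{s-r}Q_\eps u_r\,dr .
$$
We apply $1-E$ and use Lemma \ref{model} (ii), (\ref{Qsize}) and (\ref{apriori}). The result is
\begin{equation}\label{osc}
\vert k_s-\bar k_s\vert\le\Theta\big(e^{-c_0t/\eps^2}+\eps^2\beta\big)\om_s .
\end{equation}
Together with b. and (\ref{elem}), this proves the proposition.
\end{Proof}

\subsection{Proof of Theorem \ref{Main} and Corollary \ref{norms}}

\noindent a. Let $p^0$ be the heat kernel of $L$ without potential. By \cite{Hsu99},
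$$
\vert\nabla_x^j\log p_s^0(x,y)\vert\le C_j\big(s^{-1/2}+s^{-1}d(x,y)\big)^j,\qquad0<s\le1 .
$$
By the heat equation, and by convergence to equilibrium for $s\ge1$, it follows that $\vert\partial_s\log p_s^0(x,y)\vert\le C(1+s^{-1}+s^{-2}d(x,y)^2)$ for all $s>0$. Fix $x,y,t$ and put
$$
\xi^2=K\big(t^{-1}+t^{-2}d(x,y)^2\big)
$$
with a large constant $K\ge16$. The factor $K$ changes $\EE$ only by a bounded factor, and (\ref{range}) holds for small $\eps$. For large $K$, we have $\partial_s\log p^0_s(x,y)\le\xi^2/2$ for all $s\ge t/4$. Since $e^{-Cs}p_s^0\le p_s\le p_s^0$, we obtain at the point $(x,y)$
\begin{equation}\label{omp}
p_{s+r}\le Ce^{\xi^2r/2}p_s,\qquad\om_s\le Cp_s\qquad(t/4\le s\le t,\ r\ge0),
\end{equation}
with $C$ independent of $K$. Proposition \ref{add} now gives $\vert k_t/p_t-1\vert\le C\EE e^{C\EE}$. This proves (\ref{main1}) when $\EE$ is below a small constant, and it proves $\log(k_t/p_t)\le C\EE$ in general.\\

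\noindent b. To complete the proof of (\ref{main1}), it suffices to show that $k_t\ge\Theta^{-1}p_t$. Let $\tau=C_2(1+\EE)\eta^2$ and $s=t-2\tau$, and assume for the moment that $\tau\le t/4$. At the point $(W,W')$, Proposition \ref{two} gives
$$
\Theta^{-1}p_s\le\Omega_s=\xi^2\int_0^\tau e^{-3\xi^2r}k_{s+r}\,dr+e^{-3\xi^2\tau}\Omega_{s+\tau}.
$$
By Lemma \ref{harnack} on the scale $\sqrt\tau$, the first term is at most $Ck_t$. By Proposition \ref{two}, (\ref{back}) and (\ref{omp}), the second one is at most $\Theta e^{-2\xi^2\tau}p_s$. For a suitable $C_2$, independent of $K$, this is at most half of the left hand side. Using (\ref{omp}) once more, we obtain
$$
k_t\ge\Theta^{-1}p_s\ge\Theta^{-1}e^{-C_2(1+\EE)/2}p_t,
$$
as required. Finally, (\ref{elem}) gives $\tau\le C_2(2/K+3\eps)t$. So the assumption $\tau\le t/4$ holds for large $K$ and small $\eps$.\\

\noindent c. Suppose that $u$ and $v$ solve the heat equations for $G_\eps$ and $G_0$, respectively. Then $(2\partial_s+G_\eps)(u-Jv)=-\RR v$. By Lemma \ref{local}, (\ref{size}) and $b+\eta^2q\le C\EE$,
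$$
\vert u-v\vert_n(s,Z)\le C\sup_Y\big(\vert u-v\vert+\EE\,\vert v\vert_{N'}\big)
$$
for some $N'$. We first apply this to $k$ and $p$ as functions of the second variable, using Proposition \ref{add}. We then apply it in the first variable to their scaled derivatives with respect to the second one. These solve the same equations. The scaled mixed derivatives of $p$ are bounded by $C\om$, by two applications of Lemma \ref{local} on $L$. On all cylinders involved, Lemma \ref{slow} and (\ref{omp}) give $\om\le Cp_t(x,y)$. Since $\theta^{-1}\le\xi$, we obtain (\ref{main2}).\hfill$\Box$\\

\noindent d. We turn to Corollary \ref{norms}, where $V=0$. Multiplication by $\phi_0$ is unitary from $L^2(\nu)$ to $L^2(\mu_{\Sa})$ and bounded from $C^n$ to $\sob^n$. So it suffices to estimate $P_t^\eps-P_tE$. For $\min\{t_0,1/2\}\le t\le1$, its kernel is $O(\eps^2)$ in $C^n$, by (\ref{main2}). For $t\ge1$, write $t=Nr$ with an integer $N$ and $1/2\le r\le1$. Then
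$$
P_t^\eps-P_tE=\sum_{j=0}^{N-1}(P_r^\eps)^j\,(P_r^\eps-P_rE)\,(P_rE)^{N-1-j}.
$$
The operators $P_r^\eps$ and $P_rE$ are symmetric and Markovian. Their kernels are uniformly bounded in $C^n$ and bounded away from zero. So they contract the orthogonal complement of the constants by a factor $1-c$. Their difference annihilates the constants and maps into this complement. Hence the norm of the sum from $L^2(\nu)$ to $C^n$ is at most $CN(1-c)^N\eps^2$. This proves the first estimate.

The second estimate is trivial for $t\le\eps^2$ and follows from the first for $t\ge1$. In between, put $\ell=1+d(x,y)^2/t$. By (\ref{main2}) and $\EE\le1+3\eps\ell$,
$$
\vert k_t-p_t\vert\le C\big(e^{-c_0t/\eps^2}+\eps^2+\kappa\eps^3/t\big)\,\ell^2e^{C\eps\ell}\,p_t .
$$
The bound $p_t\le Ct^{-l/2}e^{-c\ell}$ and Schur's test finish the proof.\hfill$\Box$

\section{Short Time Asymptotics and Optimality}\label{short}

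\noindent Let $x,y,\gamma$ be as in Theorem \ref{Asy}. We use two facts about the heat kernel of $L$. The first is Varadhan's formula \cite{Var}: $s\log p_s\to-d^2/2$ uniformly as $s\to0$. The function $d(x,z)^2/(1-\sigma)+d(z,y)^2/\sigma$ attains its minimum $d(x,y)^2$ only at $z=\gamma(\sigma)$. Hence, for $\vartheta,\delta>0$, there is $c=c(\vartheta,\delta)>0$ such that, for small $t$,
\begin{equation}\label{conc}
p_{t-s}(x,z)\,p_s(z,y)\le e^{-c/t}p_t(x,y)
\end{equation}
whenever $\vartheta\le s/t\le1-\vartheta$ and $d(z,\gamma(s/t))\ge\delta/2$.

The second fact is that, away from the cut locus, $s^{l/2}e^{d(z,y)^2/(2s)}p_s(z,y)$ is positive and smooth up to $s=0$ (see \cite{Lud} for operators of Laplace type). Thus, for $p=p_{\sigma t}(z,y)$, the functions $t^{\vert\alpha\vert}\partial_z^\alpha p/p$ converge locally smoothly in $(\sigma,z)$ for $\sigma>0$ and $z$ near $\gamma$. In particular,
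\begin{equation}\label{hess}
t^2\,\nabla^2p/p\to\dot\gamma(\sigma)\otimes\dot\gamma(\sigma)\qquad\mbox{at }z=\gamma(\sigma).
\end{equation}

\subsection{Proof of Theorem \ref{Asy} (ii)}

\noindent Here $\MM\sim\eps^2/t\to0$. We use the frequency $\xi\asymp1/t$ from the proof of Theorem \ref{Main}. Then $\Theta$ is bounded, and $b$, $\eps^2\beta$ and $e^{-c_0t/\eps^2}$ are all $o(\eps^2/t)$. In particular, (\ref{res}) applies, and $\RR-\eps^2Q_0'$ has size $\eps^3\xi^2+b\xi+b\varsigma\xi^2=o(\eps^2/t^2)$. So (\ref{sandwich})--(\ref{omp}) give
$$
\frac{k_t(W,W')}{p_t(x,y)}-1=-\frac{\eps^2}{2t}\int_0^1\frac{t^2\big(P^\eps_{(1-\sigma)t}Q_0'\,p_{\sigma t}(\cdot,y)\big)(W)}{p_t(x,y)}\,d\sigma+o\Big(\frac{\eps^2}{t}\Big),
$$
with a uniformly bounded integrand. Fix $\sigma\in(0,1)$. By Lemma \ref{slow} and (\ref{omp}), applied at time $\sigma t$, we have $t^2\vert Q_0'p_{\sigma t}\vert\le C_\sigma p_{\sigma t}$ everywhere. By (\ref{main1}), we may therefore replace $k_{(1-\sigma)t}$ by $p_{(1-\sigma)t}$, with an error $o(1)$. The integrand then becomes the mean of $t^2EQ_0'p_{\sigma t}/p_{\sigma t}$ with respect to the probability density $p_{(1-\sigma)t}(x,\cdot)p_{\sigma t}(\cdot,y)/p_t(x,y)$. By (\ref{conc}) and (\ref{hess}), this mean tends to $-\TT(\dot\gamma(\sigma),\dot\gamma(\sigma))$. Dominated convergence finishes the proof.\hfill$\Box$

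\subsection{Barriers along the geodesic}

\noindent Let now $\kappa=1$, $t/\eps\to0$ and $t/\eps^2\to\infty$. We put $a=\eps^3/t^2$ and replace $\MM$ by the asymptotically equal quantity $t\eps^{-2}\min\{a^2,a\}$. Then
\begin{equation}\label{orders}
a+\eps^2/t=o(\MM),\qquad t\le\MM=o(1/t).
\end{equation}
Passing to subsequences, we may assume that $a$ is bounded or tends to infinity. Let $\mathbf n(\sigma)=\II(\dot\gamma(\sigma),\dot\gamma(\sigma))$ and
$$
\lambda(s)=\frac1{2\eps^2}\Lambda\big(2a\vert\mathbf n(s/t)\vert\big),\qquad\mbox{so that }0\le\lambda\le C\MM/t .
$$
For $0<\delta\le\vartheta<1/4$, let $\NN$ be the set of all $(s,Z)$ with $\vartheta\le s/t\le1-\vartheta$ and $d(\pi Z,\gamma(s/t))\le\delta$. We write $p=p_s(\cdot,y)$, and $\nabla$ now denotes derivatives with respect to $(s/t,x,w)$.

\begin{Lemma}\label{bar}
For every $\vartheta$, there are $\delta>0$ and functions $\psi_\pm\ge0$ on $\NN$, bounded in $C^2$ as $\eps\to0$, such that, for small $\eps$,
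\begin{align*}
(2\partial_s+G_\eps)(p\psi_+)&\ge-2(\lambda+\vartheta\MM/t)\,p\psi_+,\\
(2\partial_s+G_\eps)(p\psi_-)&\le-2(\lambda-\vartheta\MM/t)\,p\psi_- .
\end{align*}
Moreover, $\log\psi_+=o(\MM)$, $\psi_-\le e^{o(\MM)}$ and $E\psi_-\ge e^{-o(\MM)}$ uniformly.
\end{Lemma}

\begin{Proof}
In this proof, constants may depend on $\vartheta$. Let $\mathbf v=t^2\BB p/p$. For small $\delta$, this section of $NL$ is bounded in $C^\infty$ as a function of $(s/t,z)$. We trivialize $NL$ near $\gamma$ by an orthonormal frame. By (\ref{hess}), $\vert\mathbf v-2\mathbf n(s/t)\vert$ is as small as we wish on $\NN$, once $\delta$ and $\eps$ are small. The differential $dp$ has no vertical component, and $\vert dp\vert\le Cp/t$. So the product rule and (\ref{Qbasic}) give
\begin{equation}\label{wkb}
\frac{(2\partial_s+G_\eps)(p\psi)}{p}=\frac{(F-a\langle\mathbf v,w\rangle)\psi}{\eps^2}+O\Big(\frac{\eps^2}{t^2}\vert\psi\vert+\frac1t\vert\nabla\psi\vert+\vert\nabla^2\psi\vert\Big).
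\end{equation}

\noindent a. Let $a$ be bounded. For $\mathbf a\in\R^{m-l}$, let $\phi_0\psi_{\mathbf a}$ be the positive normalized ground state of $\Delta_B-\langle\mathbf a,w\rangle$. The eigenvalue is simple, so $\psi_{\mathbf a}(w)$ is smooth on $\R^{m-l}\times\overline B$. It is strictly positive by Hopf's lemma, and $\psi_0=1$. We take $\psi_\pm=\psi_{a\mathbf v}$. Then $\log\psi_\pm$, $\nabla\psi_\pm$ and $\nabla^2\psi_\pm$ are $O(a)$. By (\ref{orders}), the right hand side of (\ref{wkb}) equals
$$
\big(-\eps^{-2}\Lambda(a\vert\mathbf v\vert)+o(\MM/t)\big)\psi_\pm .
$$
The bound on $\Lambda'$ gives $\vert\eps^{-2}\Lambda(a\vert\mathbf v\vert)-2\lambda\vert\le C\vert\mathbf v-2\mathbf n\vert\,\MM/t$. This proves the lemma in the present case.

\noindent b. Let $a\to\infty$. Then $\MM/t=a/\eps^2$, $\MM\to\infty$ and $\lambda=(\vert\mathbf n\vert+o(1))\MM/t$. Since $\vert w\vert\le1$, we can take $\psi_+=1$. For the other barrier, we put
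$$
w_*=\frac{\mathbf n}{\sqrt{\vert\mathbf n\vert^2+\vartheta^2/16}},\qquad\varphi=\big(\delta^2-\vert w-w_*(s/t)\vert^2\big)_+,\qquad\psi_-=\varphi^3 .
$$
We have $\langle\mathbf n,w_*\rangle\ge\vert\mathbf n\vert-\vartheta/4$. For small $\delta$ and $\eps$, the support of $\varphi$ therefore stays away from $\partial B$, and $\langle\mathbf v,w\rangle\ge2\vert\mathbf n\vert-\vartheta$ on it. There, $\vert\partial_w\varphi\vert^2=4(\delta^2-\varphi)$, so that $F\psi_-\le-24\delta^2\varphi+C\varphi^2$. Since $1/t\le\eps^{-2}$, the terms in (\ref{wkb}) which contain derivatives of $\psi_-$ add up to at most
$$
\eps^{-2}\big(-24\delta^2\varphi+C\varphi^2+C\eps^2\varphi\big)\le C_\delta\,\eps^{-2}\varphi^3=o(\MM/t)\,\psi_- .
$$
The remaining terms are at most $-(2\vert\mathbf n\vert-\vartheta-o(1))(\MM/t)\psi_-$. This gives the inequality for $\psi_-$. Finally, $\psi_-\le1$ and $E\psi_-\ge c_\delta>0$, which suffices because $\MM\to\infty$.
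\end{Proof}

\subsection{Proof of Theorem \ref{Asy} (i)}

\noindent Fix $\vartheta$, and take $\delta$ and $\psi_\pm$ from Lemma \ref{bar}. Below, $C$ does not depend on $\vartheta$, while $c$ and the bound on $\eps$ may. We write $p_t=p_t(x,y)$, $s_0=\vartheta t$, $s_1=(1-\vartheta)t$ and $I=\int_0^t\lambda\,ds$. Let $0\le\zeta(s/t,z)\le1$ be a smooth cut-off function which equals one for $d(z,\gamma(s/t))\le\delta/2$ and vanishes for $d(z,\gamma(s/t))\ge3\delta/4$. We consider
$$
\Phi_\pm(s)=P^\eps_{t-s}(\zeta p\,\psi_\pm)(W),\qquad s_0\le s\le s_1 .
$$
By (\ref{main1}), $D(\eps,s)=o(1/t)$ uniformly for $s_0\le s\le t$. Hence (\ref{conc}) remains true, with a smaller $c$, if either kernel on its left hand side is replaced by $k$. The terms of $(2\partial_s+G_\eps)(\zeta p\psi_\pm)$ in which $\zeta$ is differentiated are $O(p/t)$ and are supported where (\ref{conc}) applies. So (\ref{duh}) and Lemma \ref{bar} give
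$$
\Phi_+'\ge-(\lambda+\vartheta\MM/t)\Phi_+-e^{-c/t}p_t,\qquad\Phi_-'\le-(\lambda-\vartheta\MM/t)\Phi_-+e^{-c/t}p_t .
$$
We integrate, using $\MM=o(1/t)$, and obtain
\begin{align*}
\Phi_+(s_0)&\le e^{I+C\vartheta\MM}\Phi_+(s_1)+e^{-c/t}p_t,\\
\Phi_-(s_0)&\ge e^{I-C\vartheta\MM}\Phi_-(s_1)-e^{-c/t}p_t .
\end{align*}
It remains to treat the two ends. At time $\vartheta t$ and distance at most $C\vartheta$, the frequency in Theorem \ref{Main} is at most $C/t$. By (\ref{main1}) and (\ref{orders}), we then have $\vert\log(k_{\vartheta t}/p_{\vartheta t})\vert\le C\vartheta\MM$. We apply this to $k_{s_0}(\cdot,W')$ on the support of $\zeta$, in the identity $k_t(W,W')=(P^\eps_{t-s_0}k_{s_0}(\cdot,W'))(W)$. With the bounds on $\psi_\pm$, this gives
$$
e^{-C\vartheta\MM}\Phi_-(s_0)\le k_t(W,W')\le e^{C\vartheta\MM}\Phi_+(s_0)+e^{-c/t}p_t .
$$
Next, we apply it to $k_{t-s_1}(W,\cdot)$ and integrate over the fibres. By the Chapman-Kolmogorov equation on $L$ and (\ref{conc}),
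$$
\Phi_+(s_1)\le e^{C\vartheta\MM}p_t,\qquad\Phi_-(s_1)\ge e^{-C\vartheta\MM}(1-e^{-c/t})\,p_t .
$$
Altogether, $\vert\log(k_t/p_t)-I\vert\le C\vartheta\MM+e^{-c/t}$ for small $\eps$. By (\ref{orders}), $e^{-c/t}=o(\MM)$. Since $\vartheta$ is arbitrary, the statement follows.\hfill$\Box$

\subsection{Proof of Theorem \ref{Sharp}}

\noindent We already know that $D\le C\MM$. This gives the upper bound in (ii) and the sufficiency of the conditions in (i).\\

\noindent a. Let $t\le C\eps^2$. Fix a smooth $u$ with $Eu=0$ and norm one in $L^2(\nu)$. By Jensen's inequality for the spectral measure and (\ref{form}), $\langle u,P_t^\eps u\rangle\ge e^{-Ct/\eps^2}\ge c$. On the other hand, $P_tEu=0$ gives $\langle u,P_t^\eps u\rangle\le e^D-1$. So $D$ is bounded away from zero. This completes the proof of (i) for $\kappa=0$.\\

\noindent b. Suppose that $D=o(\MM)$ along a sequence $\eps\to0$ with $\eps^2\le t\to0$. We may assume that $t/\eps$ converges in $[0,\infty]$. For integers $n\ge1$, we have $D(\eps,nt)\le nD(\eps,t)$ and $\MM(\eps,nt)\ge n^{-3}\MM(\eps,t)$. If $n=n(\eps)$ tends to infinity slowly enough, then $D=o(\MM)$ also holds at the times $t'=nt$. Moreover, $t'\to0$ and $t'/\eps^2\to\infty$. Finally, $t'/\eps\to0$ if $t/\eps\to0$, and $t'/\eps\to\infty$ otherwise. So one of the two parts of Theorem \ref{Asy} applies.

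If $\kappa=1$ and $t/\eps\to0$, we choose a short geodesic along which $\II(\dot\gamma,\dot\gamma)\ne0$. The main term in Theorem \ref{Asy} (i) is then at least $c\MM$, a contradiction. Since $\MM\ge c$ for $t\le C\eps^{4/3}$, this and a. prove (i) for $\kappa=1$. In the other cases, if $\TT\not\equiv0$, we obtain a contradiction from Theorem \ref{Asy} (ii) and a short geodesic along which $\TT(\dot\gamma,\dot\gamma)\ne0$.\\

\noindent c. For (ii), it remains to consider times bounded away from zero. Since $\TT\not\equiv0$, the differential operator $EQ_0'$ is not zero. Hence there are eigenfunctions $v_1,v_2$ of $G_0$, with eigenvalues $\mu_1,\mu_2$, such that $\langle v_1,EQ_0'v_2\rangle\ne0$. We use (\ref{duh2}) with $J=1+\eps^3\CC$, for which $\RR=\eps^2Q_0'+O(\eps^3)$. It first gives $P_r^\eps v_1=P_rv_1+O(\eps^2)$ uniformly for $r\le t$, and then
$$
\langle v_1,(P_t^\eps-P_t)v_2\rangle=-\frac{\eps^2}2\langle v_1,EQ_0'v_2\rangle\int_0^te^{-((t-r)\mu_1+r\mu_2)/2}dr+O(\eps^3).
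$$
The absolute value of the left hand side is at most $C(e^D-1)$, so that $D\ge c\eps^2$.

Finally, a closed submanifold of positive dimension in $\R^m$ is not totally geodesic, and $R=0$. So $\kappa=1$ and $\TT\not\equiv0$ in this case.\hfill$\Box$

\end{document}
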